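\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frP}{\mathfrak{P}}
\newcommand{\frQ}{\mathfrak{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{A Short Proof of the Decidable Dichotomy for Directed\\
Graph Homomorphisms with Non-negative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai and Chen proved that the directed graph homomorphism function of a non-negative algebraic matrix is either computable in polynomial time or \#P-hard, and that one can decide which case holds. We give a short proof of this theorem, including its extension to several matrices and vertex weights. The only complexity result we quote is the Bulatov--Grohe theorem for symmetric matrices. The algorithm applies domain reduction to the support alone and recovers the weights from a telescoping product. Decidability follows from an explicit bound on the size of a smallest hard gadget. The proof needs no Mal'tsev polymorphisms, frames, interpolation reductions or isomorphism theorems.
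\end{abstract}

\section{Introduction}

An $m\times m$ matrix $A$ assigns to each directed graph $G=(V,E)$ the partition function
\[
Z_A(G)=\sum_{\xi:V\to[m]}\ \prod_{uv\in E}A_{\xi(u),\xi(v)} .
\]
When $A$ is the adjacency matrix of a graph $H$, this is the number of homomorphisms from $G$ to $H$. A \emph{dichotomy} for a class of matrices gives a criterion under which $Z_A(\cdot)$ is computable in polynomial time, and shows that $Z_A(\cdot)$ is \#P-hard whenever the criterion fails. The dichotomy is \emph{decidable} if an algorithm can test the criterion from $A$.

\medskip\noindent\textbf{Symmetric matrices.}
Dyer and Greenhill \cite{DG} classified the $\{0,1\}$ matrices, and Bulatov and Grohe \cite{BG} the non-negative ones. In the non-negative case the criterion is that every block has rank one. Real and complex entries were treated in \cite{GGJT} and \cite{CCL13}.

\medskip\noindent\textbf{General matrices.}
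Dyer, Goldberg and Paterson \cite{DGP} settled the case of acyclic $H$. Bulatov's dichotomy for counting constraint satisfaction problems (\#CSP) \cite{Bulatov} covers every $H$, but its criterion was not at first known to be decidable. Cai and Chen \cite{CC} obtained a decidable dichotomy for all non-negative matrices. Their algorithm repeatedly replaces the domain by the set of blocks, and each round creates an infinite family of new weights. Much of their proof is spent simulating these families by interpolation and pulling polynomial identities back through the rounds.

\medskip\noindent\textbf{Counting CSP.}
Dyer and Richerby \cite{DR} reproved Bulatov's theorem and showed that it is decidable. Cai, Chen and Lu \cite{CCL16} extended this to non-negative weights, with a criterion called \emph{balance}. Theirs is the simplest earlier route we know to the dichotomy for $Z_A(\cdot)$. It reduces the unweighted problem to the weighted one and then invokes the algorithms of \cite{DR}, which construct a Mal'tsev polymorphism and maintain a data structure called a frame. It decides balance through automorphisms of a power of the domain. The later results for complex weights \cite{CC17,LM} and for Holant problems \cite{Zhou} are more general and need more machinery.

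\medskip
In this paper we prove both main theorems of \cite{CC} directly from the Bulatov--Grohe theorem, which \cite{CC} and \cite{CCL16} also take as given. Compared with \cite{CC}, no new weights are ever introduced by domain reduction, so the infinite families disappear. Compared with \cite{CCL16,DR}, the theory of polymorphisms and frames is replaced by one short recursion, and the automorphism criterion by a minimal counterexample argument. We do not reprove the theorem of \cite{CCL16} for arbitrary constraints, or its NP bound for testing the criterion.

\subsection{Intuition of the Dichotomy: Separating Support from Weight}

Suppose that $G$ is a single edge and that $A_{a,b}=\alpha_a\beta_b$ on a block $A_s\times B_s$. The ratio of a row sum to a positive entry of that row is
\[
\frac{\sum_{b'}A_{a,b'}}{A_{a,b}}=\frac{\sum_{b'\in B_s}\beta_{b'}}{\beta_b},
\]
which depends on the column $b$ alone. So we can sum out the head of the edge by taking \emph{one} term of the sum and multiplying it by a number read from a table of size $m$.

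Unless the problem is \#P-hard, the same is true at every step when we sum out the vertices of an arbitrary input one at a time. The partition function is then the weight of any one assignment of positive weight, times one table entry for each vertex. To fill in the tables, it is enough to be able to \emph{find} assignments of positive weight with some values prescribed. That task depends only on the support of $A$, and domain reduction solves it with no weights to keep track of.

\subsection{Proof Sketch}

The criterion is that the matrix of every gadget with two terminals is block-rank-$1$. The proof has three steps, and we indicate the origin of the ideas in each.

\begin{enumerate}
\item \emph{Tractability.} We first solve the search problem by the domain reduction of \cite{CC}, with the weights removed. The same quotient of a digraph is used by Kazda \cite{Kazda} and by Carvalho, Egri, Jackson and Niven \cite{CEJN}, and the tractability of this search problem also follows from their work. We then compute the tables. This is the counting scheme of \cite{CCL16}, which is phrased in terms of conditional probabilities in \cite{HolantStar}. Both of those papers implement it with frames; we use only the search routine.

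\item \emph{Hardness.} Two copies of a gadget that violates the criterion give a symmetric matrix to which the Bulatov--Grohe theorem applies, as in \cite{CC,CCL16}. The criterion is a two-terminal form of balance; see \cite{LW} for equivalences between other forms. To remove loops from gadgets we use a directed version of the connectors of Lov\'asz and Szegedy \cite{LS}.

\item \emph{Decidability.} Being block-rank-$1$ is a linear condition on the fourth tensor power of a matrix. On that power, every large gadget is a linear combination of smaller ones, so a smallest violating gadget has bounded size. Passing to a power of the domain comes from \cite{DR,CCL16}, and our inclusion--exclusion goes back to Lov\'asz \cite{Lovasz}. Identities are also tested on a bounded spanning set in \cite{Zhou}, where the bound comes from invariant theory.
\end{enumerate}

\section{Preliminaries}

All weights are non-negative real algebraic numbers, and hardness refers to polynomial-time Turing reductions. Graphs may have parallel edges and, unless we say otherwise, loops.

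A \emph{labeled directed graph} $\calG$ over $[m]$ is a directed graph $(V,E)$ with an $m$-dimensional vector $w^{[v]}$ on each vertex and an $m\times m$ matrix $C^{[e]}$ on each edge. We put
\[
\wt(\calG,\xi)=\prod_{v\in V}w^{[v]}_{\xi(v)}\prod_{e=uv\in E}C^{[e]}_{\xi(u),\xi(v)},
\qquad
Z(\calG)=\sum_{\xi:V\to[m]}\wt(\calG,\xi).
\]

\begin{defi}[Pairs \cite{CC}]
A \emph{pattern} is a set $\calP\subseteq[m]\times[m]$, which we also regard as a directed graph on $[m]$. A \emph{finite $\calP$-pair} $(\frP,\frQ)$ consists of
\begin{enumerate}
\item a finite set $\frP$ of vectors that contains the all-one vector $\one$, in which every vector has support either $[m]$ or $\{a:(a,a)\in\calP\}$; and
\item a finite nonempty set $\frQ$ of matrices, each with support $\calP$.
\end{enumerate}
The problem $Z_{\frP,\frQ}(\cdot)$ is to compute $Z(\calG)$ when the vertex labels of $\calG$ lie in $\frP$ and its edge labels lie in $\frQ$.
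\end{defi}

Thus $Z_A(\cdot)$ is the case $\frP=\{\one\}$, $\frQ=\{A\}$.

\begin{defi}
A non-negative matrix, not necessarily square, is \emph{block-rank-$1$} if its support is a union of \emph{blocks} $A_1\times B_1,\ldots,A_r\times B_r$, with $r\ge0$, such that the $A_s$ are nonempty and pairwise disjoint, the $B_s$ are nonempty and pairwise disjoint, and the matrix has rank one on each block. A pattern is \emph{rectangular} if it is such a union, that is, if its $\{0,1\}$ matrix is block-rank-$1$.
\end{defi}

The following elementary facts are proved in Appendix \ref{app:facts}.

\begin{lemm}\label{lem:facts}
Let $M$ be a non-negative matrix.
\begin{enumerate}
\item[(a)] $M$ is block-rank-$1$ if and only if any two rows that are positive in a common column are proportional. This holds if and only if
\begin{equation}\label{eq:quartic}
M_{a,c}\,M_{a,c}\,M_{b,c}\,M_{b,d}=M_{a,c}\,M_{a,d}\,M_{b,c}\,M_{b,c}
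\qquad\text{for all rows $a,b$ and columns $c,d$.}
\end{equation}
\item[(b)] Taking a submatrix, or multiplying rows and columns by non-negative scalars, preserves the block-rank-$1$ property.
\item[(c)] If $M^\T M$ is block-rank-$1$, then so is $M$.
\end{enumerate}
\end{lemm}

\begin{theo}[Bulatov and Grohe \cite{BG}]\label{thm:BG}
If a symmetric matrix $S$ with non-negative algebraic entries is not block-rank-$1$, then computing $Z_S(\cdot)$ on undirected graphs is \#P-hard.
\end{theo}

\begin{defi}[Gadgets and balance]
A \emph{gadget} $\Gamma$ for $(\frP,\frQ)$ is an input of $Z_{\frP,\frQ}(\cdot)$ with two distinct \emph{terminals} $v_1,v_2$, both labeled $\one$. Its matrix is
\[
M_\Gamma(a,b)=\sum_{\xi:\ \xi(v_1)=a,\ \xi(v_2)=b}\wt(\Gamma,\xi),\qquad a,b\in[m].
\]
The gadget is \emph{bad} if $M_\Gamma$ is not block-rank-$1$. The pair is \emph{balanced} if it has no bad gadget.
\end{defi}

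Let $D=[m]^4$. For a vector or matrix $X$ over $[m]$, let $\widehat X=X^{\otimes4}$ be its fourth Kronecker power, which is indexed by $D$. An assignment into $D$ is a quadruple of assignments into $[m]$. Hence, for $p,q\in D$,
\begin{equation}\label{eq:power}
\widehat M_\Gamma(p,q)=\sum_{\substack{\xi:V\to D\\ \xi(v_1)=p,\ \xi(v_2)=q}}\
\prod_{v\in V}\widehat w^{[v]}_{\xi(v)}\prod_{e=uv\in E}\widehat C^{[e]}_{\xi(u),\xi(v)} .
\end{equation}

\begin{lemm}\label{lem:linear}
If $\Gamma$ is bad and $\widehat M_\Gamma$ is a real linear combination of $\widehat M_{\Gamma_1},\ldots,\widehat M_{\Gamma_k}$, then some $\Gamma_j$ is bad.
\end{lemm}

\begin{proof}
Equation (\ref{eq:quartic}) says that row $(a,a,b,b)$ of $\widehat M$ has equal entries in columns $(c,c,c,d)$ and $(c,d,c,c)$. These conditions are preserved by linear combinations.
\end{proof}

\section{Main Theorems}

The next two theorems contain Theorems 2 and 3 of \cite{CC}.

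\begin{theo}[Complexity Dichotomy]\label{thm:dichotomy}
Let $(\frP,\frQ)$ be a finite $\calP$-pair. If it is balanced, then $Z_{\frP,\frQ}(\cdot)$ is computable in polynomial time, even on inputs with loops. Otherwise $Z_{\frP,\frQ}(\cdot)$ is \#P-hard, even on inputs without loops.
\end{theo}

\begin{theo}[Decidability]\label{thm:decide}
There is an algorithm that takes $m$, a pattern $\calP$ and a finite $\calP$-pair with $\frP=\{\one\}$, and decides which case of Theorem \ref{thm:dichotomy} holds.
\end{theo}

We derive them from three lemmas, whose proofs are in Appendices \ref{app:tract}, \ref{app:loops} and \ref{app:decide}.

\subsection{Proof of Theorem \ref{thm:dichotomy}}

The first half of the theorem is the following lemma.

\begin{lemm}[Tractability]\label{lem:tract}
If $(\frP,\frQ)$ is balanced, then $Z_{\frP,\frQ}(\cdot)$ is computable in polynomial time.
\end{lemm}

For the second half we need a gadget without loops.

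\begin{lemm}[Loop Removal]\label{lem:loops}
A pair that has a bad gadget has a bad gadget without loops.
\end{lemm}

Let $\Gamma$ be such a gadget, and put $S=M_\Gamma^\T M_\Gamma$. By Lemma \ref{lem:facts}(c) and Theorem \ref{thm:BG}, $Z_S(\cdot)$ is \#P-hard. Given an undirected graph $G$, label its vertices $\one$ and replace each edge $e=uv$ by a new vertex $z_e$, labeled $\one$, and two copies of $\Gamma$. One copy has terminals $(z_e,u)$ and the other has terminals $(z_e,v)$. When $u$ and $v$ have values $a$ and $b$, this replacement contributes $\sum_c M_\Gamma(c,a)M_\Gamma(c,b)=S_{a,b}$. The result is therefore a loopless input of $Z_{\frP,\frQ}(\cdot)$ with value $Z_S(G)$. \qed

\subsection{Proof of Theorem \ref{thm:decide}}

\begin{lemm}[Small Gadgets]\label{lem:small}
Suppose that $\frP=\{\one\}$ and $(\frP,\frQ)$ is not balanced. Then it has a bad gadget with at most $m^4+2$ vertices, in which fewer than $m^8$ edges share any given tail, head and label.
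\end{lemm}

Up to renaming vertices, there are finitely many gadgets within these bounds. The algorithm lists them, computes their matrices, and tests (\ref{eq:quartic}) by exact arithmetic on algebraic numbers. The pair is balanced if and only if every test succeeds. \qed

\appendix

\section{Proof of Lemma \ref{lem:facts}}\label{app:facts}

(a) In a block-rank-$1$ matrix, two rows that are positive in a common column belong to the same block, so they are proportional. Conversely, if the row condition holds, group the nonzero rows by proportionality. Different groups have disjoint supports, and so they give the blocks. Finally, (\ref{eq:quartic}) can be written as $M_{a,c}M_{b,c}(M_{a,c}M_{b,d}-M_{a,d}M_{b,c})=0$, which is the row condition.

(b) Equation (\ref{eq:quartic}) passes to submatrices, and scaling multiplies its two sides by the same factor.

(c) Let $S=M^\T M$, and suppose that columns $c,d$ of $M$ are positive in a common row. Then $S_{c,c}$ and $S_{d,c}$ are positive, so (a) gives $S_{c,c}S_{d,d}=S_{c,d}^2$. This is equality in the Cauchy--Schwarz inequality, so the two columns are proportional. By (a), $M^\T$ is block-rank-$1$, and hence so is $M$. \qed

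\section{Dichotomy: Tractability}\label{app:tract}

In this section we prove Lemma \ref{lem:tract}.

\subsection{Finding One Assignment}

Let $\calP^k$ be the set of pairs $(a,b)$ such that $\calP$ has a directed walk of length $k$ from $a$ to $b$. To \emph{pin} a vertex is to prescribe its value.

\begin{lemm}\label{lem:search}
Fix a pattern $\calP$ such that $\calP^k$ is rectangular for all $k\ge1$. Given a directed graph $G$ with some vertices pinned, one can find in polynomial time a homomorphism $G\to\calP$ that respects the pins, or determine that there is none.
\end{lemm}

\begin{proof}
We use induction on $m$. Let $A_1\times B_1,\ldots,A_r\times B_r$ be the blocks of $\calP$, so that $r\le m$. If $r=0$ then $\calP$ is empty, and if $r=m$ then $\calP$ is the graph of a permutation. In these cases a homomorphism on a connected component of $G$ is determined by its value at one vertex, and we try all $m$ values. So assume $1\le r<m$, and define
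\[
\calP'=\{(s,t)\in[r]\times[r]: B_s\cap A_t\neq\emptyset\}.
\]

\emph{The hypothesis holds for $\calP'$.} Choose $a_s\in A_s$ and $b_s\in B_s$ for each $s$. The blocks containing the successive edges of a walk of length $k+1$ from $a_s$ to $b_t$ in $\calP$ form a walk of length $k$ from $s$ to $t$ in $\calP'$. Conversely, a walk $s=s_0,\ldots,s_k=t$ in $\calP'$ gives the walk $a_s,z_1,\ldots,z_k,b_t$ in $\calP$, for any $z_j\in B_{s_{j-1}}\cap A_{s_j}$. So the matrix of $(\calP')^k$ is a submatrix of the matrix of $\calP^{k+1}$, and Lemma \ref{lem:facts}(b) applies.

\emph{The new instance.} Take the equivalence relation on the edges of $G$ generated by having the same tail or having the same head. Its classes are the vertices of a graph $G'$. For a vertex $v$ of $G$, let $v^-$ be the class of its incoming edges and $v^+$ the class of its outgoing edges, whenever such edges exist. If both classes exist, put an edge from $v^-$ to $v^+$ in $G'$; it may be a loop. Every class is $v^+$ for some $v$, so $G'$ has at most $|V(G)|$ vertices and at most $|V(G)|$ edges.

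If $v$ is pinned to $a$, pin $v^-$ to the index $s$ with $a\in B_s$, and pin $v^+$ to the index $t$ with $a\in A_t$, for those of the two classes that exist. Reject if a required index does not exist, or if a class receives two different pins.

\emph{The two instances are equivalent.} A solution $\xi$ for $G$ maps each edge into a block of $\calP$. The image of either end determines that block, so the block is constant on each class. This defines $\phi:V(G')\to[r]$ with
\begin{equation}\label{eq:lift}
\xi(v)\in B_{\phi(v^-)}\cap A_{\phi(v^+)}\qquad\text{for every $v\in V(G)$},
\end{equation}
where a set indexed by a missing class is read as $[m]$. By (\ref{eq:lift}), we did not reject, and $\phi$ is a solution for $G'$.

Conversely, let $\phi$ be a solution for $G'$. Each intersection in (\ref{eq:lift}) is nonempty, and it contains the prescribed value if $v$ is pinned. Choose $\xi$ satisfying (\ref{eq:lift}) and the pins. Every edge $uv$ has $u^+=v^-$, so $\xi$ maps it into the block with index $\phi(u^+)$. Thus $\xi$ is a solution for $G$.

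We can therefore solve $G'$ by induction and lift the answer.
\end{proof}

\subsection{Computing the Partition Function}

Let $(\frP,\frQ)$ be balanced, and let $\calG$ be an input with vertex set $[n]$. For $0\le i\le n$, define
\[
F_i(x_1,\ldots,x_i)=\sum_{x_{i+1},\ldots,x_n\in[m]}\wt(\calG,\xx).
\]
Then $F_n(\xx)=\wt(\calG,\xx)$ and $F_0=Z(\calG)$. Call $\xx$ a \emph{solution} if $F_n(\xx)>0$.

\emph{We can find solutions subject to any pins.} For $C\in\frQ$, a directed path with $k$ edges labeled $C$ and all vertices labeled $\one$ is a gadget with matrix $C^k$. Its support $\calP^k$ is therefore rectangular. Add a loop to the underlying graph of $\calG$ at each vertex whose label has a zero entry. By the definition of a $\calP$-pair, the solutions are exactly the homomorphisms from this graph to $\calP$. So Lemma \ref{lem:search} applies.

\begin{lemm}\label{lem:marginal}
For $i\in[n]$, the matrix $F_i(\yy,a)$, with rows $\yy\in[m]^{i-1}$ and columns $a\in[m]$, is block-rank-$1$.
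\end{lemm}

\begin{proof}
Write $F_i(\yy,a)=g(\yy)\,N(\yy,a)\,w^{[i]}_a$. Here $g(\yy)$ is the weight of the labeled subgraph induced by $[i-1]$, and $N(\yy,a)$ is the product of the remaining factors, summed over $x_{i+1},\ldots,x_n$. Take two copies of $\calG$ that share this subgraph, so that its vertices and edges occur only once. Relabel the two copies of vertex $i$ with $\one$ and make them the terminals. The matrix of this gadget has entries
\[
\sum_{\yy}g(\yy)N(\yy,a)N(\yy,b)=(K^\T K)_{a,b},\qquad\text{where } K(\yy,a)=\sqrt{g(\yy)}\,N(\yy,a).
\]
By balance and Lemma \ref{lem:facts}(c), $K$ is block-rank-$1$. Since $F_i(\yy,a)=\sqrt{g(\yy)}\,K(\yy,a)\,w^{[i]}_a$, Lemma \ref{lem:facts}(b) finishes the proof.
\end{proof}

Whenever some solution has $x_i=a$, define
\begin{equation}\label{eq:ratio}
\rho_i(a)=\frac{F_{i-1}(\yy)}{F_i(\yy,a)}=\frac{\sum_{b\in[m]}F_i(\yy,b)}{F_i(\yy,a)},
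\qquad\text{for any $\yy$ with $F_i(\yy,a)>0$.}
\end{equation}
By Lemmas \ref{lem:marginal} and \ref{lem:facts}(a), all such rows $\yy$ are proportional, so $\rho_i(a)$ does not depend on the choice of $\yy$. For every solution $\xx$ and every $0\le i\le n$, telescoping gives
\begin{equation}\label{eq:telescope}
F_i(x_1,\ldots,x_i)=\wt(\calG,\xx)\prod_{j>i}\rho_j(x_j).
\end{equation}

Once the tables $\rho_{i+1},\ldots,\rho_n$ are known, we can evaluate $F_i$ at any point. We pin the vertices $1,\ldots,i$ to that point and search for a solution. If there is none, the value is $0$; otherwise it is given by (\ref{eq:telescope}).

We compute the tables in the order $i=n,n-1,\ldots,1$. For each $a\in[m]$, search for a solution with $x_i=a$. If there is none, $\rho_i(a)$ is never needed. Otherwise let $\yy$ consist of the first $i-1$ values of the solution, evaluate $F_i(\yy,b)$ for all $b\in[m]$, and apply (\ref{eq:ratio}). Finally, evaluate $F_0=Z(\calG)$. This takes at most $nm(m+1)+1$ searches.

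It remains to bound the size of the numbers. They lie in the fixed number field generated by the weights, and we store them as reduced rational coordinates in a fixed basis. A value of $F_i$ is a sum of at most $m^n$ products of $n+|E|$ fixed numbers, so it has polynomial bit length. Each $\rho_i(a)$ is a quotient of two such values, and (\ref{eq:telescope}) multiplies at most $n+1$ of these numbers. Hence the algorithm runs in polynomial time. \qed

\section{Reduction: Removing Loops}\label{app:loops}

We prove Lemma \ref{lem:loops}. Let $\Gamma$ be a bad gadget with as few loops as possible, and suppose that it has a loop at $v$ with label $C$. Put $B=\widehat C$. Choose a real polynomial $f(z)=\sum_{k\ge1}c_kz^k$ that equals $1$ at every nonzero eigenvalue of the symmetric matrix $BB^\T$. Then $f(BB^\T)$ is the orthogonal projection onto the column space of $BB^\T$, which is also the column space of $B$. Therefore
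\begin{equation}\label{eq:connector}
B=\sum_{k\ge1}c_k\,(BB^\T)^kB .
\end{equation}
For $k\ge1$, let $\Gamma_k$ be obtained by replacing the loop with the alternating cycle
\[
v\to z_1\leftarrow z_2\to z_3\leftarrow\cdots\leftarrow z_{2k}\to v,
\]
whose new vertices are labeled $\one$ and whose edges are labeled $C$. In (\ref{eq:power}), this replaces the factor $B_{\xi(v),\xi(v)}$ by the corresponding entry of $(BB^\T)^kB$. So (\ref{eq:connector}) gives $\widehat M_\Gamma=\sum_kc_k\widehat M_{\Gamma_k}$. By Lemma \ref{lem:linear} some $\Gamma_k$ is bad, and it has fewer loops than $\Gamma$, a contradiction. \qed

\section{Decidability}\label{app:decide}

We prove Lemma \ref{lem:small}. Choose a bad gadget $\Gamma$ with the fewest vertices and, subject to that, the fewest edges. Recall that $|D|=m^4$.

\emph{Vertices.} Suppose that the set $U$ of non-terminal vertices has more than $m^4$ elements. Then every $\xi:V\to D$ repeats a value on $U$. Writing $[\,\cdot\,]$ for the indicator of a condition, we have
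\[
\prod_{\{u,v\}\in\binom U2}\big(1-[\xi(u)=\xi(v)]\big)=0,
\qquad\text{and so}\qquad
1=\sum_{\emptyset\ne J\subseteq\binom U2}(-1)^{|J|+1}\prod_{\{u,v\}\in J}[\xi(u)=\xi(v)].
\]
Insert this identity into the sum (\ref{eq:power}). We obtain
\[
\widehat M_\Gamma=\sum_{\emptyset\ne J\subseteq\binom U2}(-1)^{|J|+1}\,\widehat M_{\Gamma/J},
\]
where $\Gamma/J$ is formed by identifying the two vertices of each pair in $J$ and keeping all edges. Since every vertex label is $\one$ and loops are allowed, $\Gamma/J$ is a gadget. It has fewer vertices than $\Gamma$, so Lemma \ref{lem:linear} contradicts the choice of $\Gamma$. Thus $\Gamma$ has at most $m^4+2$ vertices.

\emph{Edges.} Suppose that $L=m^8$ edges have the same tail, head and label $C$, and put $B=\widehat C$. The polynomial $\prod_{p,q\in D}(z-B_{p,q})$ is monic of degree $L$ and vanishes at every entry of $B$. Hence there are real numbers $c_0,\ldots,c_{L-1}$ such that
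\[
(B_{p,q})^L=\sum_{k=0}^{L-1}c_k\,(B_{p,q})^k\qquad\text{for all $p,q\in D$},
\]
with the convention $0^0=1$. By (\ref{eq:power}), $\widehat M_\Gamma=\sum_kc_k\widehat M_{\Gamma_k}$, where $\Gamma_k$ keeps only $k$ of these $L$ edges. Each $\Gamma_k$ has the same vertices as $\Gamma$ and fewer edges, so Lemma \ref{lem:linear} again gives a contradiction. \qed

\end{document}
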